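\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\pd}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Mean Field Games on networks with route choice and quadratic Hamiltonians}
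\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second order, finite horizon Mean Field Games on a network whose agents
choose which edge to enter at each vertex and pay for the congestion they find
there. The linear Kirchhoff law is then replaced by a Wardrop equilibrium
condition. We prove existence of solutions for Lipschitz Hamiltonians with
couplings of arbitrary growth, and for quadratic Hamiltonians with increasing
local couplings of any power growth. The solutions are equilibria of the game,
and they are unique for strictly monotone couplings.
\end{abstract}
\begin{description}
\item[MSC 2020:] 35R02, 35Q89, 49N80, 60J60.
\item[Keywords:] mean field games, networks, route choice, Wardrop equilibrium,
nonlinear transition conditions.
\end{description}

\section{Introduction}

Mean Field Games (MFG for short) were proposed in \cite{hmc,ll} as a model for
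Nash equilibria among a very large number of small players. An equilibrium is
described by a backward Hamilton--Jacobi--Bellman (HJB) equation for the value
function $u$ of a typical player, coupled with a forward Fokker--Planck (FP)
equation for the density $m$ of the population.

On a network one must also say what the players do at the vertices. In the
existing second order theory, a player who reaches a vertex is sent into the
incident edges with positive probabilities fixed in advance, as for the
diffusions of \cite{fs,fw}. Then $u$ satisfies a linear Kirchhoff condition and
$m$ satisfies the dual conditions. The stationary problem was solved in \cite{cm},
for general weights in \cite{adlt1}, and for sticky vertices in \cite{bc}. Less is
known for a finite horizon. A model which reduces to heat equations is treated in
\cite{ccm}. The general result of \cite{adlt2} requires a globally Lipschitz
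Hamiltonian and strong assumptions on the coupling, and that paper leaves the
quadratic case open.

In none of these works can a player decide which road to take at a junction.
Route choice has been studied in MFG without diffusion, see for instance
\cite{abgr,bmp}. For a single diffusing agent on a star, the control problem is
analyzed in \cite{oh2}, and autonomous parabolic equations with nonlinear
Kirchhoff conditions are solved in \cite{oh1}.

Our purpose is to remove both restrictions. Each player controls her drift and
her routing probabilities. The latter range over an arbitrary closed convex subset
of the simplex, so they may vanish and the optimal ones need not be unique. Entering
an edge is subject to a toll which depends on the density at its entrance.
Theorem \ref{main} gives existence, uniqueness and the game interpretation of the
solutions. It covers, for example, $H(p)=p^2/2$ with coupling and tolls equal to
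$m^\kappa$, for every $\kappa>0$ and every horizon. We know of no earlier result
for second order MFG with controlled routing. For fixed routing, the theorem
settles the quadratic case raised in \cite{adlt2}.

The proof rests on three facts. First, the sum of the densities at a vertex and
the differences of the slopes of $u$ there are continuous in time, however rough
the routing is. We read this off Roth's formula for the heat kernel \cite{roth}.
The other vertex unknowns are then determined by a static Wardrop problem
\cite{war}, which we treat with the potential of \cite{bmw}.

Second, $u$ satisfies a gradient estimate which does not depend on the routing.
We double the variables as in \cite{kr,il}. As in the first order theory of
\cite{im}, the distance must be modified near the vertices. Our penalty decreases
in \emph{every} direction issuing from a vertex.

Third, on the torus large powers of $m$ are handled by estimates based on
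translations in space \cite{gps}, which a network does not have. We compare
instead the equilibrium with a population that does the same things with a delay.
This is a form of regularity via duality, used for first order MFG in
\cite{ps,gm}. Here it yields a Morrey estimate in time, which suffices to bound $u$
and $m$.

Uniqueness follows from the argument of \cite{ll}. On networks with fixed routing
the vertex terms in this argument cancel by duality \cite{cm}; with route choice
they do not cancel, but they have the right sign. We only consider diffusion
coefficients which are constant on each edge, and we do not study the limit of
games with finitely many players.

After fixing the notation, we derive the system in Section \ref{sec2}. In Section
\ref{sec3} we state the main theorem, study the two equations separately, and then
prove the theorem. Heat potentials and the construction of the controlled process
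are left to the Appendix.

\bigskip\noindent
\textbf{Networks.} Throughout, $\G$ is a finite connected metric graph with
vertices $\cV=\{v_i\}_{i\in I}$ and closed edges $e_j\simeq[0,l_j]$, $j\in J$.
We assume that each edge has two distinct endpoints. The set of indices of the edges
containing $v_i$ is $Inc_i$, and $d_i\ge1$ is its cardinality. We fix $T>0$ and
put $\G^\circ=\G\setminus\cV$ and $Q=\G^\circ\times(0,T)$. The derivative in the
coordinate of an edge is $\pd$. The derivative at $v_i$ along $e_j$, in the
direction leaving $v_i$, is $\pd_j$, and
\[
\nabla_i\phi=(\pd_j\phi(v_i))_{j\in Inc_i}\in\R^{d_i}.
\]
We write $\one=(1,\dots,1)$, $\Delta_i$ for the probability vectors in $\R^{d_i}$,
and $\cP$ for the probability densities on $\G$, with the $L^1$ topology.

The space $\cT$ of test functions consists of the $\phi\in C(\G\times[0,T])$ which
are $C^{2,1}$ on each $e_j\times[0,T]$. No condition is imposed on $\nabla_i\phi$.
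The larger space $\cU$ consists of the $u\in C(\G\times[0,T])$ such that the
distributions $\pd u$ and $u_t+\pd^2u$ belong to $L^\infty(Q)$, and $\pd u(x,\cdot)$
converges in $L^1(0,T)$ as $x$ tends to a vertex along an edge. These limits define
$\nabla_iu\in L^\infty(0,T)$.

\section{Derivation of the MFG system}\label{sec2}

We define the game and compute its equilibrium conditions formally. The
computation is justified in Theorem \ref{main}(ii).

\medskip\noindent
\emph{The single agent.} A set $K_i\subset\Delta_i$ of admissible routing
probabilities is given at each vertex. A \emph{controlled process} on $[t_0,T]$
consists of a filtered probability space carrying
\begin{itemize}
\item a continuous adapted process $X$ in $\G$ which spends zero time in $\cV$;
\item progressively measurable controls: a bounded drift $a$, and routings
$\beta^i\in K_i$;
\item local times $\Lambda^i$, which are continuous, adapted, integrable and
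nondecreasing, start from $0$, and increase only when $X=v_i$.
\end{itemize}
We require that, for every $\phi\in\cT$,
\begin{equation}\label{mart}
\phi(X_t,t)-\int_{t_0}^t(\phi_t+\pd^2\phi+a_s\pd\phi)(X_s,s)\,ds
-\sum_i\int_{t_0}^t\beta^i_s\cdot\nabla_i\phi(s)\,d\Lambda^i_s
\end{equation}
is a martingale. Given a running cost $V(x,t)$ and tolls $\tau^i(t)\in\R^{d_i}$,
the agent minimizes
\begin{equation}\label{cost}
\E\Big[\int_{t_0}^T\big(L(X_s,a_s)+V(X_s,s)\big)ds
+\sum_i\int_{t_0}^T\big(\ell_i(\beta^i_s)+\beta^i_s\cdot\tau^i(s)\big)d\Lambda^i_s
+g(X_T)\Big].
\end{equation}
Here $L(x,a)=\sup_p\{-ap-H(x,p)\}\in(-\infty,+\infty]$, and $\ell_i$ is the cost of
steering at $v_i$. We set
\begin{equation}\label{Gi}
G_i(\xi)=\min_{\beta\in K_i}\{\beta\cdot\xi+\ell_i(\beta)\},\qquad\xi\in\R^{d_i}.
\end{equation}
This function is Lipschitz and $G_i(\xi+s\one)=G_i(\xi)+s$. Dynamic programming
leads to
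\begin{equation}\label{hjb}
-u_t-\pd^2u+H(x,\pd u)=V\ \text{ in }Q,\qquad G_i(\nabla_iu+\tau^i)=0,\qquad u(T)=g .
\end{equation}

\medskip\noindent
\emph{The population.} Suppose that all agents use the feedbacks $b(x,t)$ and
$\beta^i(t)$. Let $m(t)$ be their density, write $\E\,d\Lambda^i_t=\rho_i(t)dt$, and
put $q^i=\rho_i\beta^i$. Taking expectations in \eqref{mart} gives
\begin{equation}\label{weak}
\Big[\int_\G\phi\,m\,dx\Big]_{t_0}^{t_1}
=\int_{t_0}^{t_1}\!\!\int_\G(\phi_t+\pd^2\phi+b\,\pd\phi)\,m\,dxdt
+\sum_i\int_{t_0}^{t_1}q^i\cdot\nabla_i\phi\,dt .
\end{equation}
Integration by parts yields the FP equation on the edges and the balance of the
fluxes at the vertices. Since $\nabla_i\phi$ is arbitrary, it also shows that
$q^i_j$ is the trace $m_j(v_i)$ of $m$ along $e_j$.

At equilibrium the feedbacks are optimal, $V=V[m(t)]$, and the tolls are
$\tau^i=c_i(q^i):=(c_{ij}(q^i_j))_{j\in Inc_i}$. We arrive at the system
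\begin{equation}\label{MFG}
\left\{
\begin{aligned}
&-u_t-\pd^2u+H(x,\pd u)=V[m] &&\text{in }Q,\\
&m_t-\pd^2m-\pd\big(m\,\pd_pH(x,\pd u)\big)=0&&\text{in }Q,\\
&u\text{ is continuous at }v_i,\qquad G_i\big(\nabla_iu+c_i(q^i)\big)=0&&i\in I,\\
&q^i=(m_j(v_i))_{j}=\rho_i\beta^i,\qquad\beta^i\in K_i&&i\in I,\\
&\beta^i\cdot\big(\nabla_iu+c_i(q^i)\big)+\ell_i(\beta^i)=0&&i\in I,\\
&\textstyle\sum_{j\in Inc_i}\big[\pd_jm+n_{ij}\,m_j\,\pd_pH_j(\cdot,\pd u)\big](v_i)=0&&i\in I,\\
&u(T)=g,\qquad m(0)=m_0,
\end{aligned}\right.
\end{equation}
where $n_{ij}=1$ if $v_i$ is the initial point of $e_j$ and $n_{ij}=-1$ otherwise.

If each $K_i$ is a single point with positive entries and $\ell_i=c_{ij}=0$, this is
the system of \cite{adlt2}. At the other extreme, free choice corresponds to
$K_i=\Delta_i$ and $\ell_i=0$. With $\xi_j=\pd_ju(v_i)+c_{ij}(m_j(v_i))$, the
optimality conditions at $v_i$ then become
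\[
\min_{j\in Inc_i}\xi_j=0,\qquad m_j(v_i)\,\xi_j=0\quad\text{for all }j\in Inc_i .
\]
This is Wardrop's principle: only the cheapest edges are entered.

\section{Main results}\label{sec3}

The following assumptions are in force from now on.
\begin{itemize}
\item $H$ and $\pd_pH$ are continuous on each $e_j\times\R$, and $H$ is convex in $p$.
\item $V[m](x)=f(x,m(x))+F[m](x)$. Here $f$ is continuous on each
$e_j\times[0,\infty)$, and $F:\cP\to\prod_jC(e_j)$ is bounded and continuous.
\item $K_i\subset\Delta_i$ is nonempty, closed and convex, $\ell_i$ is convex and
continuous on $K_i$, and $c_{ij}$ is continuous and nondecreasing on $[0,\infty)$.
\item $g$ is Lipschitz on $\G$, and $m_0\in\cP\cap L^\infty(\G)$.
\end{itemize}
For existence we also need one of the following two conditions.
\begin{itemize}
\item[(A)] $\pd_pH$ is bounded.
\item[(B)] $|\pd_pH(x,p)|\le C(1+|p|)$, the density $m_0$ has bounded variation on
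each edge, and $f(x,\cdot)$ is nondecreasing. Moreover there are exponents $\kappa\ge0$
and $0\le\kappa_i<\max\{2,1+\kappa\}$ such that
\[
C^{-1}s^{\kappa}-C\le f(x,s)\le C(1+s^{\kappa}),\qquad
C^{-1}s^{\kappa_i}-C\le c_{ij}(s)\le C(1+s^{\kappa_i}).
\]
\end{itemize}

\begin{Definition}
(i) Let $b\in L^\infty(Q)$ and let $\beta^i:(0,T)\to K_i$ be measurable. A pair
$(m,q)$ solves $FP(b,\beta)$ if $m\in L^\infty(Q)\cap C([0,T];L^1(\G))$, $m(0)=m_0$,
$q^i=\rho_i\beta^i$ with $\rho_i\in L^\infty(0,T)$, and \eqref{weak} holds for all
$\phi\in\cT$ and $0\le t_0<t_1\le T$.

(ii) A triple $(u,m,q)$, with $u\in\cU$, $m(t)\in\cP$ and $q\ge0$, solves \eqref{MFG} if
$u$ satisfies \eqref{hjb} a.e.\ with $V=V[m]$ and $\tau^i=c_i(q^i)$, and $(m,q)$
solves $FP(-\pd_pH(x,\pd u),\beta)$ for some $\beta$ satisfying the fifth line of
\eqref{MFG} for a.e.\ $t$.
\end{Definition}

\begin{Theorem}\label{main}
\begin{itemize}
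\item[(i)] If (A) or (B) holds, then \eqref{MFG} has a solution.
\item[(ii)] For every solution, $\pd u$ is continuous on each $e_j\times(0,T)$, $m$ is
continuous on $Q$, and $\rho_i$ and $c_i(q^i)$ are continuous on $(0,T)$. The number
$u(x,t_0)$ is the minimum of \eqref{cost} over the controlled processes with
$X_{t_0}=x$, and the feedbacks $-\pd_pH(x,\pd u)$ and $\beta$ attain it. The process
which uses these feedbacks and starts with density $m_0$ has density $m(t)$ at each
time $t$, and $\E\Lambda^i_t=\int_0^t\rho_i$.
\item[(iii)] Assume that $f(x,\cdot)$ is nondecreasing and that
\begin{equation}\label{mono}
\int_\G(F[m_1]-F[m_2])(m_1-m_2)\,dx\le0\quad\Longrightarrow\quad F[m_1]=F[m_2].
\end{equation}
Then $u$, $V[m]$ and $c_i(q^i)$ are the same for all solutions. The whole solution
is unique if, in addition, $f(x,\cdot)$ is strictly increasing. It is also unique if,
at each vertex, either $\ell_i$ is strictly convex or all the $c_{ij}$ are strictly
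increasing.
\end{itemize}
\end{Theorem}

\begin{Remark}
Unit diffusion is only a normalization. If the coefficient on $e_j$ is a constant
$\nu_j>0$, then $q^i_j=\nu_jm_j(v_i)$, and we use the coordinate $x/\sqrt{\nu_j}$.
With $z(\beta)=\sum_j\beta_j/\sqrt{\nu_j}$, the quantities $\beta_j$, $\ell_i(\beta)$ and
$c_{ij}(s)$ become $\beta_j/(z(\beta)\sqrt{\nu_j})$, $\ell_i(\beta)/z(\beta)$ and
$\sqrt{\nu_j}\,c_{ij}(\sqrt{\nu_j}\,s)$. This projective change preserves convexity and
the other assumptions.
\end{Remark}

\begin{Remark}
Randomized routing cannot be avoided. Take free choice without tolls, $H=p^2/2$,
$V[m]=m$, $g=0$ and $m_0=1/|\G|$. The unique solution is $u=(T-t)/|\G|$,
$m=q^i_j=1/|\G|$, so $\beta^i$ is uniform.
\end{Remark}

\begin{Remark}
In (B) the exponent $\kappa$ is arbitrary, and tolls of linear growth are always
allowed. The upper bound on $\kappa_i$ is used only at the end of the proof of
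Proposition \ref{apriori}. We do not know whether it is necessary.
\end{Remark}

\subsection{On the Hamilton--Jacobi--Bellman equation}

By Lemma \ref{pot}, every $u\in\cU$ is a heat potential $U[g,h,\sigma]$, with
$g=u(T)$, $h=-u_t-\pd^2u$ and $\sigma_i=-\one\cdot\nabla_iu$. Moreover
\begin{equation}\label{split}
\nabla_iu=\pi^i-\frac{\sigma_i}{d_i}\one ,
\end{equation}
where $\pi^i=\pi^i[g,h,\sigma]$ is continuous on $[0,T)$ and depends on $(h,\sigma)$
through a Volterra operator. This allows us to solve the vertex condition for
$\sigma_i$.

\begin{Proposition}\label{liphjb}
Let $\mathcal H(x,t,p)$ and $\mathcal G_i(t,\xi)$ be measurable, uniformly Lipschitz
in the last variable, and bounded when that variable is zero. Assume that
$\mathcal G_i(t,\xi+s\one)=\mathcal G_i(t,\xi)+s$. Then there is a unique $u\in\cU$ with
\[
-u_t-\pd^2u+\mathcal H(x,t,\pd u)=0,\qquad\mathcal G_i(t,\nabla_iu)=0,\qquad u(T)=g .
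\]
In particular, under (A) problem \eqref{hjb} has a unique solution for all bounded
$V$ and $\tau$. If $(V_n,\tau_n)\to(V,\tau)$ boundedly and a.e., then the corresponding
$\pd u_n$ and $\pi_n$ converge boundedly and pointwise to $\pd u$ and $\pi$.
\end{Proposition}

\begin{proof}
By \eqref{split}, we look for a fixed point in $L^\infty$ of the map
\[
(h,\sigma)\mapsto(h',\sigma'),\qquad
h'=-\mathcal H(x,t,\pd U[g,h,\sigma]),\quad
\sigma_i'=d_i\,\mathcal G_i(t,\pi^i[g,h,\sigma]).
\]
Let $\|w\|_\lambda=\operatorname{ess\,sup}e^{-\lambda(T-t)}|w|$. By Lemma \ref{pot}(b),
\[
\begin{aligned}
\|h_1'-h_2'\|_\lambda&\le C\lambda^{-1/2}\|h_1-h_2\|_\lambda+C\|\sigma_1-\sigma_2\|_\lambda,\\
\|\sigma_1'-\sigma_2'\|_\lambda&\le C\lambda^{-1/2}\big(\|h_1-h_2\|_\lambda+\|\sigma_1-\sigma_2\|_\lambda\big).
\end{aligned}
\]
For large $\lambda$ the map is thus a contraction in the norm
$\|h\|_\lambda+\lambda^{1/4}\|\sigma\|_\lambda$. Its fixed point is bounded in terms of
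$\Lip g$ and of the bounds on $\mathcal H$ and $\mathcal G_i$.

For the last assertion, Lemma \ref{pot}(c) shows that $\pd u_n$ and $\pi_n$ converge
locally uniformly along a subsequence. Then $(h_n,\sigma_n)$ converges boundedly and
a.e., and its limit is the unique fixed point of the limiting map.
\end{proof}

The next estimate uses very little of the vertex condition.

\begin{Theorem}\label{grad}
Let $u\in\cU$, with $\pd u$ continuous on each $e_j\times(0,T)$ and
$h=-u_t-\pd^2u$ continuous on $Q$. Assume that, for some constants $A,C_H,E\ge0$,
\[
|h|\le A+C_H|\pd u|^2,\qquad
\min_{j\in Inc_i}\pd_ju(v_i,t)\le E,\qquad\max_{j\in Inc_i}\pd_ju(v_i,t)\ge-E
\]
for all $i\in I$ and $t\in(0,T)$. Then
\[
\|\pd u\|_\infty\le C\big(1+\sqrt A+E+\Lip u(T)\big),
\]
where $C$ depends only on $\G$, $C_H$ and a bound for $\|u\|_\infty$.
\end{Theorem}

\begin{proof}
Put $l_*=\min_jl_j$, $\alpha=8(C_H+1)$, $\Omega=2\|u\|_\infty+1$ and
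\[
D=1+\sqrt A+2E+4\Lip u(T)+4/l_*,\qquad D'=De^{\alpha\Omega}.
\]
Let $\omega(r)=\alpha^{-1}\log(1+\alpha D'r)$ and define $\delta$ by
$\omega(\delta)=\Omega$. Then $\delta<l_*/4$, and on $[0,\delta]$
\[
D\le\omega'\le D',\qquad\omega''=-\alpha(\omega')^2 .
\]
We define $\psi:\G\times\G\to[0,\delta]$ as follows. If $x,y$ lie on a common edge, then
$\psi=\delta\wedge|x-y|$. If they lie on two different edges issuing from a vertex, at
distances $r,r'<2\delta$ from it, then
\[
\psi(x,y)=\delta\wedge\Big(\max\{r,r'\}-\tfrac12\min\{r,r'\}\Big).
\]
In all other cases $\psi=\delta$. The definitions agree when one of the points is a
vertex, and $\psi$ is continuous. Where $\psi<\delta$, it is locally $1$-Lipschitz in
each variable and $\operatorname{dist}(x,y)\le4\psi(x,y)$.

It suffices to show that, for every $\eps>0$,
\[
u(x,t)-u(y,t)-\omega(\psi(x,y))-\eps/t\le0\qquad\text{on }\G\times\G\times(0,T],
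\]
because this gives $|\pd u|\le D'$. Suppose that the left side has a positive maximum
at $(x,y,t)$, and write $\psi_0=\psi(x,y)$. Then $0<\psi_0<\delta$. Also $t<T$, since
$\omega(\psi_0)\ge D\psi_0\ge\Lip u(T)\operatorname{dist}(x,y)$.

Suppose $x=v_i$. Then $y$ is inside an incident edge. The derivative of
$\psi(\cdot,y)$ at $v_i$ is $-1$ along that edge and $-1/2$ along all the others. By
maximality, $\pd_ju(v_i,t)\le-D/2<-E$ for every $j\in Inc_i$, contrary to the
hypothesis. In the same way, $y=v_i$ would give $\pd_ju(v_i,t)>E$ for every $j$.

Hence $x,y\in\G^\circ$, and $|\pd u|\le\omega'(\psi_0)$ at both $(x,t)$ and $(y,t)$. We now
move the two points with unit speed: apart from each other if they are on the same
edge, and away from the common vertex otherwise. For small $|s|$,
\[
\psi(x(s),y(s))=\psi_0+\varsigma s,
\]
with $\varsigma=2$ in the first case and $\varsigma=1/2$ in the second, including when
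$r=r'$. The function $w(s,t)=u(x(s),t)-u(y(s),t)$ satisfies
$-w_t-w_{ss}=h(x(s),t)-h(y(s),t)$ in distributions. The right side is continuous, so
by mollification the equation also holds in the viscosity sense. At the maximum
point we get
\[
\frac{\eps}{t^2}+\varsigma^2\alpha\,\omega'(\psi_0)^2\le h(x,t)-h(y,t)
\le2A+2C_H\,\omega'(\psi_0)^2 .
\]
Since $\varsigma^2\alpha\ge2C_H+2$, it follows that $\omega'(\psi_0)^2\le A<D^2$, a
contradiction.
\end{proof}

\subsection{On the Fokker--Planck equation}

In this subsection $\beta$ is only measurable, and its entries may vanish. No
constant depends on $\beta$.

\begin{Theorem}\label{fp}
Problem $FP(b,\beta)$ has a unique solution, and \eqref{weak} holds for all
$\phi\in\cU$. If $X$ is the process of Lemma \ref{proc} with initial density $m_0$, then
$m(t)$ is the density of $X_t$ and $\E\,d\Lambda^i_t=\rho_i\,dt$. In particular
$m(t)\in\cP$ and $\rho_i\ge0$. The function $m$ is continuous on $Q$, its $L^1(0,T)$ traces
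at the vertices are the $q^i_j$, and $\rho_i$ is continuous on $(0,T]$.

Put $Z=1+\|b\|_\infty$, $N(t)=\|m(t)\|_\infty+\sum_i\rho_i(t)$ and $M=\sup_{(0,T]}N$. The
following hold with $C=C(\G,T)$.
\begin{itemize}
\item[(a)] $M\le C(\|m_0\|_\infty+Z)$ and $N(t)\le CZt^{-1/2}$.
\item[(b)] If $p\ge1$ and $\int_t^{t+\delta}\!\int_\G m^p\le C_0\sqrt\delta$ whenever
$[t,t+\delta]\subset[0,T]$, then $M\le C\big(\|m_0\|_\infty+(C_0Z^2)^{1/p}\big)$.
\item[(c)] $|\rho_i(t)-\rho_i(s)|\le C\|m_0\|_\infty+CZM\sqrt{|t-s|}$, and
\[
\int_\delta^T\|m(t)-m(t-\delta)\|_1\,dt\le C\sqrt\delta\,\big(1+\|bm\|_{L^1(Q)}+\|q\|_{L^1(0,T)}\big).
\]
\item[(d)] For fixed $m_0$ and bounded $Z$, the pairs $(m,\rho)$ form a relatively compact
set in $L^2$. If $b_n\to b$ boundedly and a.e., and $\beta_n\rightharpoonup\beta$ weakly-$*$,
then $(m_n,\rho_n)\to(m,\rho)$ in $L^2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $W=W[m_0,bm,q]$ be the potential of Lemma \ref{adj}, with $q^i=\rho_i\beta^i$.
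Consider the linear system
\begin{equation}\label{mild}
m=W\ \text{ on }Q,\qquad\rho_i(t)=d_i\,W(v_i,t).
\end{equation}
By Lemma \ref{adj}(b), its right side is a contraction for the norm
$\|m\|_\lambda+\lambda^{1/4}\|\rho\|_\lambda$ with $\lambda$ large, where the weight is now
$e^{-\lambda t}$. So \eqref{mild} has a bounded solution. Lemma \ref{adj}(a) gives the
stated continuity and traces.

Let $\phi\in\cT$ and write it as a potential on $[0,t_1]$. By \eqref{split} and
\eqref{mild},
\[
q^i\cdot\pi^i-\sigma_iW(v_i,\cdot)=q^i\cdot\nabla_i\phi .
\]
Hence Lemma \ref{adj}(d) is exactly \eqref{weak} with $t_0=0$. The case $t_0>0$ follows by
subtraction, and Lemma \ref{pot}(d) extends \eqref{weak} to $\cU$.

We prove uniqueness in a larger class. Let $m'$ and $\rho'$ be merely integrable, and
suppose that \eqref{weak} holds on $[0,T]$, with initial datum $m_0$, for the $\phi\in\cT$
which vanish at $T$. By Lemma \ref{pot}(d), it holds for the $\phi\in\cU$ which vanish at
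$T$. Given bounded $\zeta$ and $\zeta_i$, Proposition \ref{liphjb} provides such a $\phi$ with
$\phi_t+\pd^2\phi+b\,\pd\phi=\zeta$ and $\beta^i\cdot\nabla_i\phi=\zeta_i$. Therefore
\[
\iint_Q\zeta\,(m'-m)\,dxdt+\sum_i\int_0^T\zeta_i\,(\rho_i'-\rho_i)\,dt=0,
\]
and $(m',\rho')=(m,\rho)$. By Lemma \ref{proc} and \eqref{mart}, this applies to the
densities of the mean occupation measure of $X$ and of $\E\,d\Lambda^i$. Since the law of
$X_t$ is weakly continuous in $t$, the probabilistic interpretation follows.

By uniqueness we may restart \eqref{mild} at any time $s<t$. Lemma \ref{adj}(b) gives
\begin{equation}\label{restart}
\begin{aligned}
\textstyle\sum_i\rho_i(t)&\le C\|P_{t-s}m(s)\|_\infty+CZ\sqrt{t-s}\,\sup\nolimits_{(s,t]}N,\\
\|m(t)\|_\infty&\le\|P_{t-s}m(s)\|_\infty+CZ\sqrt{t-s}\,\sup\nolimits_{(s,t]}N
+C\sup\nolimits_{(s,t]}\textstyle\sum_i\rho_i,
\end{aligned}
\end{equation}
where $P_t$ is the heat semigroup of the Appendix. Let $\theta=\eps Z^{-2}$. Choose $s=0$ if
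$t\le2\theta$, and some $s\in[t-2\theta,t-\theta]$ otherwise. We take the supremum over $t$ in
the first line and insert it in the second:
\[
M\le C\sup_t\|P_{t-s}m(s)\|_\infty+C\sqrt\eps\,M .
\]
Fix $\eps$ so that the last term can be absorbed. For $t>2\theta$, \eqref{K1} gives
$\|P_{t-s}m(s)\|_\infty\le C\theta^{-1/(2p)}\|m(s)\|_p$. With $p=1$ we obtain the first bound
in (a). In case (b) we can choose $s$ with $\|m(s)\|_p^p\le C_0\theta^{-1/2}$, and (b)
follows. For the second bound in (a), take $s=t-\min\{t/2,\theta\}$, multiply
\eqref{restart} by $\sqrt t$, and absorb $\sup_t\sqrt t\,N(t)$ in the same way.

Assertion (c) is Lemma \ref{adj}(c). The compactness in (d) follows from (a) and Lemma
\ref{adj}(a). Along a convergent subsequence $\rho_n\beta_n$ converges weakly to the product
of the limits. We can thus pass to the limit in \eqref{weak} and use uniqueness.
\end{proof}

Of course the theorem applies on any subinterval of $[0,T]$, with any bounded initial
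density. To a solution $(\tilde m,\tilde q)$ of $FP(\tilde b,\tilde\beta)$ we associate the
control cost
\[
\tilde\cA(t)=\int_\G L(x,\tilde b)\,\tilde m\,dx+\sum_i\tilde\rho_i\,\ell_i(\tilde\beta^i).
\]
Let $u\in\cU$ solve \eqref{hjb}. We take $\phi=u$ in \eqref{weak} and use the definitions of
$L$ and $G_i$. This gives the duality inequality
\begin{equation}\label{dual}
-\Big[\int_\G u\,\tilde m\,dx\Big]_{t_0}^{t_1}\le
\int_{t_0}^{t_1}\Big(\tilde\cA+\int_\G V\tilde m\,dx+\sum_i\tau^i\cdot\tilde q^i\Big)dt .
\end{equation}
Equality holds if $\tilde b=-\pd_pH(x,\pd u)$ and $\tilde\beta^i$ attains the minimum in
$G_i(\nabla_iu+\tau^i)$.

\subsection{Proof of Theorem \ref{main}}

We begin with the static problem at one vertex. For $\rho\ge0$ and $\pi\in\R^{d_i}$, let
$\cW_i(\rho,\pi)$ be the set of the $\beta\in K_i$ which attain the minimum in
$G_i(\pi+c_i(\rho\beta))$. This set does not change if a multiple of $\one$ is added to $\pi$.

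\begin{Lemma}\label{wardrop}
The set $\cW_i(\rho,\pi)$ is the set of minimizers over $K_i$ of
\[
B_i(\beta;\rho,\pi)=\beta\cdot\pi+\ell_i(\beta)+\sum_j\int_0^{\beta_j}c_{ij}(\rho s)\,ds .
\]
It is nonempty, compact and convex, and $\cW_i$ has a Borel selection. The vector
$\cC_i(\rho,\pi)=c_i(\rho\beta)$ does not depend on the choice of $\beta\in\cW_i(\rho,\pi)$, and
$\cC_i$ is continuous.
\end{Lemma}

\begin{proof}
The definition of $\cW_i$ is the optimality condition for the convex function $B_i$.
The unique minimizer of $B_i+\eps|\beta|^2$ is continuous in $(\rho,\pi)$. As $\eps\to0$ it tends
to the element of $\cW_i$ of least norm, which is therefore a Borel selection.

Let $\beta,\beta'\in\cW_i(\rho,\pi)$. Adding their optimality conditions gives
\[
\sum_j\big(c_{ij}(\rho\beta_j)-c_{ij}(\rho\beta'_j)\big)(\beta_j-\beta_j')\le0 .
\]
Every term is nonnegative, so $c_i(\rho\beta)=c_i(\rho\beta')$. Finally, $\cW_i$ has closed graph
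and $K_i$ is compact, so $\cC_i$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{split}, $\beta^i\in\cW_i(\rho_i,\pi^i)$ for a.e.\ $t$. Hence
\[
\tau^i=c_i(q^i)=\cC_i(\rho_i,\pi^i),\qquad\sigma_i=d_i\,G_i(\pi^i+\tau^i)
\]
are continuous on $(0,T)$, after modification on a null set. The regularity now follows
from Lemma \ref{pot}(c) and Theorem \ref{fp}. In particular $h=V[m]-H(x,\pd u)$ is
continuous on $Q$, and $G_i(\nabla_iu+\tau^i)=0$ for every $t\in(0,T)$.

Take a controlled process with $X_{t_0}=x$, and apply \eqref{mart} to the approximations
of $u$ given by Lemma \ref{pot}(d). Since $X$ spends zero time in $\cV$ and $d\Lambda^i$ has no
atoms, dominated convergence yields
\[
u(x,t_0)=\E\Big[g(X_T)+\int_{t_0}^T\big(V[m]-H(\cdot,\pd u)-a_s\pd u\big)(X_s,s)\,ds
-\sum_i\int_{t_0}^T\beta^i_s\cdot\nabla_iu\,d\Lambda^i_s\Big].
\]
By the definitions of $L$ and $G_i$, the right side is at most \eqref{cost}. Equality holds
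for the process which Lemma \ref{proc} associates with the equilibrium feedbacks. The
law of that process is identified in Theorem \ref{fp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) under (A)]
Let $\cK_0$ be the closed convex hull in $L^2$ of the pairs $(m,\rho)$ arising from
$FP(b,\beta)$ with $|b|\le\|\pd_pH\|_\infty$ and any $\beta$. By Theorem \ref{fp}, $\cK_0$ is compact.
Its elements are nonnegative and uniformly bounded, and $m(t)\in\cP$ for a.e.\ $t$. So there
is $M_1$ such that $|V[m]|\le M_1$ and $|\cC_i(\rho_i,\cdot)|\le M_1$ on $\cK_0$.

Let $\cK_1$ be the closed convex hull in $L^2$ of the functions $\pi$ arising from
\eqref{hjb} with $|V|,|\tau^i|\le M_1$. By Proposition \ref{liphjb} and Lemma \ref{pot}, $\cK_1$ is
compact and uniformly bounded.

Given $\bar z=(\bar m,\bar\rho,\bar\pi)\in\cK_0\times\cK_1$, solve \eqref{hjb} with $V=V[\bar m]$ and
$\tau^i=\cC_i(\bar\rho_i,\bar\pi^i)$. This produces $u$ and $\pi$. Let $\Psi(\bar z)$ be the set of
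the triples $(m,\rho,\pi)$ such that $(m,\rho\beta)$ solves $FP(-\pd_pH(x,\pd u),\beta)$ for some
measurable $\beta$ with
\begin{equation}\label{sel}
\beta^i(t)\in\cW_i(\bar\rho_i(t),\bar\pi^i(t))\quad\text{for a.e. }t .
\end{equation}
Then $\Psi(\bar z)$ is a nonempty subset of $\cK_0\times\cK_1$. It is convex, because
\eqref{weak} is linear in $(m,q)$ and the constraint on $q^i(t)$ is that it lie in the convex
cone generated by $\cW_i(\bar\rho_i(t),\bar\pi^i(t))$.

To see that $\Psi$ has closed graph, let $\bar z_n\to\bar z$ and $z_n\to z$ with
$z_n\in\Psi(\bar z_n)$. Along a subsequence, $\bar z_n\to\bar z$ a.e.\ and
$\beta_n\rightharpoonup\beta$ weakly-$*$. The data of \eqref{hjb} converge boundedly and a.e., and
by Proposition \ref{liphjb} so do $\pi_n$ and the drifts. Since $B_i$ is uniformly continuous
on bounded sets,
\[
\int_0^T\Big(B_i(\beta^i_n;\bar\rho_i,\bar\pi^i)-\min_{K_i}B_i(\cdot\,;\bar\rho_i,\bar\pi^i)\Big)dt\to0 .
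\]
This integral is a convex continuous functional of $\beta_n^i$, hence weakly lower
semicontinuous. So $\beta$ satisfies \eqref{sel}, and Theorem \ref{fp}(d) gives
$z\in\Psi(\bar z)$.

By the Kakutani--Fan--Glicksberg theorem \cite{gl}, a map with closed graph from a
nonempty compact convex subset of a Banach space into its nonempty convex subsets has a
fixed point. At a fixed point of $\Psi$ we have $\beta^i\in\cW_i(\rho_i,\pi^i)=\cW_i(\rho_i,\nabla_iu)$
and $\tau^i=c_i(\rho_i\beta^i)$. Thus we have a solution of \eqref{MFG}.
\end{proof}

Case (B) will be reduced to case (A) by the following estimate.

\begin{Proposition}\label{apriori}
Under (B), every solution of \eqref{MFG} satisfies $\|\pd u\|_\infty\le C$. The constant
depends on $H$ only through $\|H(\cdot,0)\|_\infty$ and the constant in (B).
\end{Proposition}

\begin{proof}
The system does not change if we add the same constant to $V$ and $H$, or if we add a
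constant to all the $c_{ij}$ and subtract it from $\ell_i$. So we may assume that $F\ge0$ and
\begin{equation}\label{norm}
C^{-1}(1+s^\kappa)\le f(x,s)\le C(1+s^\kappa),\qquad
C^{-1}(1+s^{\kappa_i})\le c_{ij}(s)\le C(1+s^{\kappa_i}).
\end{equation}
Let $b$, $\beta$ and $\cA$ be the drift, the routing and the control cost of the solution.
Put $O=1+\|u\|_\infty$ and
\[
\begin{aligned}
\langle t,s\rangle&=\int_\G V[m(t)]\,m(s)\,dx+\sum_ic_i(q^i(t))\cdot q^i(s),\\
S(t)&=\int_\G f(x,m(t))\,dx+\sum_{i,j}c_{ij}(q^i_j(t)),\\
Y(t)&=\int_\G m(t)^{1+\kappa}dx+\sum_{i:\,\kappa_i>0}\ \sum_j q^i_j(t)^{1+\kappa_i}.
\end{aligned}
\]
By a \emph{reference flow} we mean a solution of the FP problem with the drift
$b_0=-\pd_pH(x,0)$ and a fixed constant routing. Both $b_0$ and $L(x,b_0)=-H(x,0)$ are bounded.

\medskip\noindent
\emph{Step 1: lower bound and energy.} By Proposition \ref{liphjb}, there is $\phi\in\cU$ with
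$\phi_t+\pd^2\phi=0$, $G_i(\nabla_i\phi)=0$ and $\phi(T)=g$. By Lemma \ref{pot}(b), $|\pd\phi|\le C$ and
$|\phi(t)-g|\le C\sqrt{T-t}$. The function $\phi$ solves \eqref{hjb} with $V=H(x,\pd\phi)\le C$ and
$\tau=0$. Hence \eqref{dual} gives, for any solution of an FP problem on $[t_0,T]$,
\begin{equation}\label{effort}
\int_\G g\,\big(\tilde m(T)-\tilde m(t_0)\big)dx+\int_{t_0}^T\tilde\cA\,dt\ge-C\sqrt{T-t_0}.
\end{equation}
Now use the equality in \eqref{dual} for $u$, with the feedbacks $(b,\beta)$ and an arbitrary
bounded density at time $t_0$. Since $V,\tau\ge0$, it follows from \eqref{effort} that $u\ge-C$.

For the equilibrium itself, the equality in \eqref{dual} reads
\begin{equation}\label{own}
\int_\G u(0)m_0\,dx=\int_\G g\,m(T)\,dx+\int_0^T\big(\cA(t)+\langle t,t\rangle\big)dt .
\end{equation}
Together with \eqref{effort}, this gives $\int_0^T\langle t,t\rangle dt\le CO$ and
$\int_0^T\cA\,dt\le CO$. We use \eqref{norm} in the first bound, and then $L(x,a)\ge|a|-C$ in the
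second, to obtain
\begin{equation}\label{energy}
\int_0^TY\,dt+\|q\|_{L^1(0,T)}+\|bm\|_{L^1(Q)}\le CO .
\end{equation}

\medskip\noindent
\emph{Step 2: comparison with a delayed population.} Let $0<\delta<T$. The pair
$(m,q)(\cdot-\delta)$ solves the FP problem on $[\delta,T]$ with the delayed feedbacks. By
\eqref{dual},
\[
\int_\G u(\delta)m_0\,dx\le\int_\G g\,m(T-\delta)\,dx
+\int_\delta^T\big(\cA(t-\delta)+\langle t,t-\delta\rangle\big)dt .
\]
We subtract this from \eqref{own} and use \eqref{effort} with $t_0=T-\delta$:
\begin{equation}\label{delay}
\int_0^\delta\langle t,t\rangle dt+\int_\delta^T\big(\langle t,t\rangle-\langle t,t-\delta\rangle\big)dt
\le\int_\G\big(u(0)-u(\delta)\big)m_0\,dx+C\sqrt\delta .
\end{equation}
Let $(\tilde m,\tilde q)$ be the reference flow starting from $m_0$. By Theorem \ref{fp}(a), it
is bounded by a constant $C_1$. Since $m_0$ has bounded variation, \eqref{mild}, \eqref{K1} and
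\eqref{K2} give $\|\tilde m(\delta)-m_0\|_1\le C\sqrt\delta$. By \eqref{dual} on $[0,\delta]$,
\begin{equation}\label{first}
\int_\G\big(u(0)-u(\delta)\big)m_0\,dx\le CO\sqrt\delta+C_1\int_0^\delta S\,dt .
\end{equation}
The nonlocal coupling $F$ contributes at least $-CO\sqrt\delta$ to the left side of
\eqref{delay}, by Theorem \ref{fp}(c) and \eqref{energy}.

For the local terms, let $\varphi$ be one of the functions $f(x,\cdot)$ or $c_{ij}$. Put
\[
\Phi(s)=\int_0^s\varphi\ge0,\qquad D_\varphi(s,s')=\Phi(s')-\Phi(s)-\varphi(s)(s'-s)\ge0 .
\]
For a bounded measurable $z:(0,T)\to[0,\infty)$, with $z_\delta=z(\cdot-\delta)$, we have
\[
\int_\delta^T\varphi(z)(z-z_\delta)\,dt
=\int_\delta^TD_\varphi(z,z_\delta)\,dt+\int_{T-\delta}^T\Phi(z)\,dt-\int_0^\delta\Phi(z)\,dt .
\]
Moreover $\varphi(z)(z-C_1)-\Phi(z)\ge-\Phi(C_1)$, by convexity. We apply these two facts to
$z=m(x,\cdot)$ and to $z=q^i_j$ in \eqref{delay} and \eqref{first}. The result is
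\begin{equation}\label{besov}
\int_\delta^T\cD(t,t-\delta)\,dt\le CO\sqrt\delta,
\end{equation}
where
\[
\cD(t,s)=\int_\G D_{f(x,\cdot)}\big(m(t),m(s)\big)dx+\sum_{i,j}D_{c_{ij}}\big(q^i_j(t),q^i_j(s)\big).
\]

\medskip\noindent
\emph{Step 3: a Morrey estimate in time.} Suppose that $\varphi$ has a positive exponent $k$
in \eqref{norm}. We claim that
\begin{equation}\label{breg}
\max\{s,s'\}^{1+k}\le C\big(1+\min\{s,s'\}^{1+k}+D_\varphi(s,s')\big).
\end{equation}
If $s'\ge s$, this follows from $\Phi(s')\le D_\varphi(s,s')+\varphi(s)s'$ and Young's inequality.
If $s'<s$, choose $\eta\in(0,1/2)$ such that $\varphi(2\eta s)\le\varphi(s)/2$ for all large $s$. For
such $s$, either $s\le s'/\eta$, or
\[
D_\varphi(s,s')=\int_{s'}^s\big(\varphi(s)-\varphi(r)\big)dr\ge\tfrac12\eta s\,\varphi(s).
\]
This proves \eqref{breg}. When $\kappa=0$ the first term of $Y$ equals $1$. In all cases,
therefore,
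\begin{equation}\label{YY}
\max\{Y(t),Y(s)\}\le C\big(1+\min\{Y(t),Y(s)\}+\cD(t,s)\big).
\end{equation}

Let $\cM(\delta)$ be the supremum of $\delta^{-1/2}\int_t^{t+\delta}Y$ over $[t,t+\delta]\subset[0,T]$.
It is a bounded function of $\delta$, because $Y$ is bounded. Let $n\ge2$ be an integer and
$\delta\le T/n$. Any interval of length $\delta$ in $[0,T]$ lies in one of length $n\delta$. We cut the
latter into $n$ equal pieces and pick the piece on which $\int Y$ is smallest. This piece is a
translate of the original interval by less than $n\delta$. So \eqref{YY} and \eqref{besov} give
\[
\cM(\delta)\le Cn^{-1/2}\cM(n\delta)+C\sqrt n\,O,
\]
with $C$ independent of $n$. Fix $n$ such that $Cn^{-1/2}\le1/2$. For $\delta\ge T/n$ we have
$\cM(\delta)\le CO$ by \eqref{energy}. Taking the supremum over $\delta$, we conclude that
\begin{equation}\label{morrey}
\int_t^{t+\delta}Y\,ds\le CO\sqrt\delta\qquad\text{whenever }[t,t+\delta]\subset[0,T].
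\end{equation}

\medskip\noindent
\emph{Step 4: the bound for $u$.} Apply \eqref{dual} to a reference flow which starts at
time $t_0$ from an arbitrary bounded density. The second bound in Theorem \ref{fp}(a) does not
depend on that density, so
\[
\max_\G u(t_0)\le C+C\int_{t_0}^T(t-t_0)^{-1/2}S(t)\,dt .
\]
Let $k$ be the largest of $1$, $\kappa$ and the $\kappa_i$. By \eqref{norm},
$S\le C(\lambda^k+Y/\lambda)$ for every $\lambda\ge1$. We choose
$\lambda=\eps^{-1}\big((t-t_0)/T\big)^{-1/(4k)}$ with $0<\eps\le1$. Splitting $(t_0,T)$ into dyadic
intervals and using \eqref{morrey}, we find
\[
\max_\G u(t_0)\le C\eps^{-k}+C\eps\int_{t_0}^T(t-t_0)^{-\frac12+\frac1{4k}}\,Y\,dt
\le C\eps^{-k}+C\eps\,O .
\]
Since $u\ge-C$, a small $\eps$ gives $O\le C$.

\medskip\noindent
\emph{Step 5: the bound for $\pd u$.} Let $Z$ and $M$ be as in Theorem \ref{fp}. By the vertex
condition, a convex combination of the slopes $\pd_ju(v_i,t)$ has absolute value at most
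$C(1+\|\rho_i\|_\infty^{\kappa_i})$. Theorem \ref{main}(ii) allows us to apply Theorem \ref{grad}, and
we get
\begin{equation}\label{close}
Z\le C(1+\|\pd u\|_\infty)\le C\Big(1+M^{\kappa/2}+\sum_{i:\,\kappa_i>0}\|\rho_i\|_\infty^{\kappa_i}\Big).
\end{equation}
By \eqref{morrey} and Theorem \ref{fp}(a),(b),
\[
M\le CZ^\vartheta,\qquad\vartheta=\frac2{\max\{2,1+\kappa\}} .
\]
Let $\kappa_i>0$ and $0<\delta\le T$. We compare $\rho_i(t)$ with its mean over an interval of length
$\delta$ containing $t$. By \eqref{morrey}, H\"older's inequality and Theorem \ref{fp}(c),
\[
\|\rho_i\|_\infty\le C\big(1+\delta^{-1/(2+2\kappa_i)}+Z^{1+\vartheta}\sqrt\delta\big).
\]
The choice $\delta=TZ^{-2(1+\vartheta)(1+\kappa_i)/(2+\kappa_i)}$ gives
$\|\rho_i\|_\infty\le CZ^{(1+\vartheta)/(2+\kappa_i)}$.

Now $\kappa\vartheta<2$, and $\kappa_i\vartheta<2$ by (B). Hence the right side of \eqref{close} is at most
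$CZ^{\eta}$ for some $\eta<1$. This bounds $Z$, and then $\|\pd u\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) under (B)]
Let $H^n(x,\cdot)$ coincide with $H(x,\cdot)$ on $[-n,n]$, and extend it by its tangent lines at
$\pm n$. Then $H^n$ satisfies the standing assumptions and (A), so the system with $H^n$ has a
solution. It also satisfies (B), with constants independent of $n$. By Proposition
\ref{apriori}, $\|\pd u\|_\infty<n$ for large $n$. That solution therefore solves \eqref{MFG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $(u_1,m_1,q_1)$ and $(u_2,m_2,q_2)$ be solutions. For $r=1,2$, put
$\xi^i_r=\nabla_iu_r+c_i(q^i_r)$ and $r'=3-r$. We use $u_1-u_2$ as a test function in
\eqref{weak} for both densities and subtract. The terms at $t=0$ and $t=T$ cancel. Since
$\beta^i_r\cdot\xi^i_r+\ell_i(\beta^i_r)=0$, what remains is
\[
\begin{aligned}
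0={}&\iint_Q\big(V[m_1]-V[m_2]\big)(m_1-m_2)\,dxdt
+\sum_i\int_0^T\big(c_i(q^i_1)-c_i(q^i_2)\big)\cdot(q^i_1-q^i_2)\,dt\\
&+\sum_{r=1,2}\iint_Qm_r\Big(H(x,\pd u_{r'})-H(x,\pd u_r)-\pd_pH(x,\pd u_r)\,\pd(u_{r'}-u_r)\Big)dxdt\\
&+\sum_{r=1,2}\sum_i\int_0^T\rho_{i,r}\Big(\beta^i_r\cdot\xi^i_{r'}+\ell_i(\beta^i_r)\Big)dt .
\end{aligned}
\]
In the first line, the contributions of $f$, of $F$ and of each $c_{ij}$ are nonnegative by
monotonicity. The second line is nonnegative by convexity, and the third because
$G_i(\xi^i_{r'})=0$. So all these terms vanish. It follows that $V[m_1]=V[m_2]$ and
$c_i(q^i_1)=c_i(q^i_2)$. Proposition \ref{liphjb}, applied to $H^n$ with $n$ large, then gives
$u_1=u_2$.

If $f(x,\cdot)$ is strictly increasing, then $m_1=m_2$. In this case \eqref{weak} gives $q_1=q_2$,
because $\nabla_i\phi$ is arbitrary. Consider now the other hypothesis. At a vertex where $\ell_i$
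is strictly convex, the minimizer in \eqref{Gi} is unique, so $\beta^i_1=\beta^i_2$. At a vertex
where the $c_{ij}$ are strictly increasing, $q^i_1=q^i_2$, so $\beta^i_1$ can serve for both
solutions. Thus $(m_1,q_1)$ and $(m_2,q_2)$ solve the same FP problem, and they coincide by
Theorem \ref{fp}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Auxiliary results for the HJB equation}

Let $P_t$ be the semigroup generated by $\pd^2$ on $\G$ with the conditions of continuity and
$\one\cdot\nabla_i\phi=0$ at the vertices. Let $k_t(x,y)$ be its symmetric kernel, and
$\gamma_t(r)=(4\pi t)^{-1/2}e^{-r^2/(4t)}$.

Roth's formula \cite{roth} (see also \cite{kps}) expresses $k_t(x,y)$ as a sum over the walks
from $x$ to $y$ which change direction only at vertices. A walk of length $r$ contributes
$\gamma_t(r)$, multiplied by $2/d_i-1$ for each reflection at $v_i$ and by $2/d_i$ for each passage
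through $v_i$ into another edge. The number of walks with $n$ visits to vertices grows at most
exponentially in $n$, and their length is at least $(n-1)\min_jl_j$. So the walks with $n\ge2$
add up to a smooth function. Let $r_i(x)$ be the distance from $x$ to $v_i$ along the edge of
$x$. For $x\in e_j$ and $y\in e_{j'}$ we obtain
\[
k_t(x,y)=\delta_{jj'}\gamma_t(x-y)+\sum_{v_i\in e_j\cap e_{j'}}
\Big(\frac2{d_i}-\delta_{jj'}\Big)\gamma_t\big(r_i(x)+r_i(y)\big)+R_{jj'}(t,x,y),
\]
with $R_{jj'}\in C^\infty([0,T]\times e_j\times e_{j'})$.

This formula and the identity $P_t1=1$ give, for $0<t\le T$ and $1\le p\le\infty$,
\begin{equation}\label{K1}
\begin{gathered}
\|P_tw\|_\infty\le Ct^{-\frac1{2p}}\|w\|_p,\qquad
\|\pd P_tg\|_\infty+t^{-\frac12}\|P_tg-g\|_\infty\le C\Lip g,\\
\|P_tw-w\|_1\le C\sqrt t\,\textstyle\sum_j\|w\|_{BV(e_j)} .
\end{gathered}
\end{equation}
They also give
\begin{equation}\label{K2}
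\|\pd_xk_t\|_1\le Ct^{-1/2},\qquad\|\pd_tk_t\|_1\le Ct^{-1},\qquad\|\pd_t\pd_xk_t\|_1\le Ct^{-3/2},
\end{equation}
where the norm is taken in either space variable, uniformly in the other one. Finally,
let $x\in e_j$ with $j\in Inc_i$, and $q\in\R^{d_i}$. Up to terms which are smooth on
$[0,T]\times e_j$,
\begin{equation}\label{K3}
k_t(x,v_i)=\frac2{d_i}\gamma_t(r_i(x)),\qquad
q\cdot\nabla_ik_t(\cdot,x)=-2\Big(q_j-\frac{\one\cdot q}{d_i}\Big)\gamma_t'(r_i(x)).
\end{equation}
If $j\notin Inc_i$, both left sides are smooth. We use two consequences of \eqref{K3}. Since
$\gamma_t'(0)=0$, the vector $\nabla_ik_t(\cdot,v_{i'})$ is smooth on $[0,T]$ for all $i,i'$, including
$i=i'$. For $r>0$, on the other hand, $-2\gamma_t'(r)\,dt$ is a probability measure on
$(0,\infty)$, and it concentrates at $t=0$ as $r\to0$.

For $g$ Lipschitz, $h\in L^\infty(Q)$ and $\sigma_i\in L^\infty(0,T)$, we define
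\begin{align*}
U[g,h,\sigma](t)&=P_{T-t}g+\int_t^TP_{s-t}h(s)\,ds+\sum_{i'}\int_t^Tk_{s-t}(\cdot,v_{i'})\sigma_{i'}(s)\,ds,\\
\pi^i[g,h,\sigma](t)&=\nabla_iP_{T-t}g+\int_t^T\nabla_iP_{s-t}h(s)\,ds
+\sum_{i'}\int_t^T\nabla_ik_{s-t}(\cdot,v_{i'})\sigma_{i'}(s)\,ds .
\end{align*}

\begin{Lemma}\label{pot}
\begin{itemize}
\item[(a)] $U$ is the unique element of $\cU$ with $-U_t-\pd^2U=h$, $\one\cdot\nabla_iU=-\sigma_i$ and
$U(T)=g$. It satisfies \eqref{split}.
\item[(b)] We have $\|U(t)-g\|_\infty\le C(\Lip g+\|h\|_\infty+\|\sigma\|_\infty)\sqrt{T-t}$, and
\begin{align*}
|\pi(t)|&\le C\Lip g+C\int_t^T\frac{\|h(s)\|_\infty+|\sigma(s)|}{\sqrt{s-t}}\,ds,\\
\|\pd U(t)\|_\infty&\le C\Lip g+C\int_t^T\frac{\|h(s)\|_\infty}{\sqrt{s-t}}\,ds+C\|\sigma\|_{L^\infty(t,T)} .
\end{align*}
\item[(c)] For bounded families of data, $\pi$ is locally equicontinuous on $[0,T)$, and
$\pd U$ on $\G^\circ\times[0,T)$. If $\sigma$ is continuous on $(0,T)$, then $\pd U$ is continuous on each
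$e_j\times(0,T)$.
\item[(d)] There are $\phi_n\in\cT$ converging uniformly to $U$, with $\phi_n(T)=0$ if $g=0$, such
that $\pd\phi_n\to\pd U$ boundedly and pointwise on $Q$. Moreover $-\pd_t\phi_n-\pd^2\phi_n\to h$ and
$\nabla_i\phi_n\to\nabla_iU$ boundedly and a.e. If $h$ is continuous on $Q$ and $\sigma$ on $(0,T)$, these
two limits hold at every point of $Q$ and of $(0,T)$ respectively.
\end{itemize}
\end{Lemma}

\begin{proof}
The bounds in (b) follow from \eqref{K1}--\eqref{K3}. The equation in $Q$ and the continuity of
$U$ follow from Duhamel's formula. Let $x\to v_i$ along $e_j$. Each term of the derivative of $U$
in the direction leaving $v_i$ converges to the corresponding term of $\pi^i_j$, locally
uniformly in $t<T$, except for the singular part
\[
\frac2{d_i}\int_t^T\gamma'_{s-t}(r_i(x))\,\sigma_i(s)\,ds .
\]
This part tends to $-\sigma_i/d_i$ in $L^1(0,T)$, and locally uniformly if $\sigma_i$ is continuous. We
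have proved \eqref{split} and the second assertion of (c). The kernel satisfies the Kirchhoff
condition, so $\one\cdot\pi^i=0$ and $\one\cdot\nabla_iU=-\sigma_i$. The difference of two solutions in
$\cU$ is a weak solution in $L^2(0,T;H^1(\G))$ of the backward heat equation with zero data. It
vanishes by the energy identity.

For the equicontinuity, note that the times $s\in(t,t+\eps)$ contribute $O(\sqrt\eps)$ to $\pi$, and
locally on $\G^\circ$ to $\pd U$. For $s-t\ge\eps$ the kernels are smooth.

For (d), cut off and mollify the data to obtain $h_n\in C_c^\infty(Q)$ and
$\sigma_n\in C_c^\infty(0,T)$. They converge boundedly, a.e., and at every point of continuity. Set
$\phi_n=U[P_{1/n}g,h_n,\sigma_n]$. The time derivative of the integral terms can be moved onto the
data, so $\pd_t\phi_n$ is continuous on $\G\times[0,T]$. The equation then shows that $\phi_n\in\cT$.
Uniform convergence follows from H\"older's inequality. The other limits follow from (b),
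dominated convergence and \eqref{split}.
\end{proof}

\subsection{Auxiliary results for the Fokker--Planck equation}

For bounded $m_0\in\cP$, $w\in L^\infty(Q)$ and $q^i\in L^\infty(0,T)^{d_i}$, we define
$W=W[m_0,w,q]$ at \emph{every} $y\in\G$ by
\[
W(y,t)=P_tm_0(y)+\int_0^t\!\!\int_\G\pd_xk_{t-s}(x,y)\,w(x,s)\,dxds
+\sum_i\int_0^tq^i(s)\cdot\nabla_ik_{t-s}(\cdot,y)\,ds .
\]
The last term is in general discontinuous at the vertices.

\begin{Lemma}\label{adj}
\begin{itemize}
\item[(a)] $W\in C([0,T];L^1(\G))$. For bounded families of data, $W$ is locally
equicontinuous on $\G^\circ\times(0,T]$, and $W(v_i,\cdot)$ on $(0,T]$. As $y\to v_i$ along $e_j$,
\[
W(y,\cdot)\to W(v_i,\cdot)+q^i_j-(\one\cdot q^i)/d_i\quad\text{in }L^1(0,T).
\]
\item[(b)] We have
\begin{align*}
|W(v_i,t)|&\le\|P_tm_0\|_\infty+C\int_0^t\frac{\|w(s)\|_\infty+|q(s)|}{\sqrt{t-s}}\,ds,\\
\|W(t)\|_\infty&\le\|P_tm_0\|_\infty+C\int_0^t\frac{\|w(s)\|_\infty}{\sqrt{t-s}}\,ds+C\|q\|_{L^\infty(0,t)} .
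\end{align*}
\item[(c)] For $0<\delta<t\le T$,
\begin{align*}
|W(v_i,t)-W(v_i,t-\delta)|&\le2\|m_0\|_\infty+C\sqrt\delta\,(\|w\|_\infty+\|q\|_\infty),\\
\int_\delta^T\|W(s)-W(s-\delta)\|_1\,ds&\le C\sqrt\delta\,\big(1+\|w\|_{L^1(Q)}+\|q\|_{L^1(0,T)}\big).
\end{align*}
\item[(d)] Let $U$ and $\pi$ be the potentials of $(g,h,\sigma)$ with terminal time $t_1$. Then
\begin{multline*}
\int_\G g\,W(t_1)\,dx+\int_0^{t_1}\!\!\int_\G h\,W\,dxdt+\sum_i\int_0^{t_1}\sigma_iW(v_i,t)\,dt\\
=\int_\G U(0)\,m_0\,dx+\int_0^{t_1}\!\!\int_\G w\,\pd U\,dxdt+\sum_i\int_0^{t_1}q^i\cdot\pi^i\,dt .
\end{multline*}
\end{itemize}
\end{Lemma}

\begin{proof}
Assertions (a) and (b) follow from \eqref{K2} and the second formula in \eqref{K3}, by the
splitting used for Lemma \ref{pot}. For (c), extend $\pd_xk_t$ by zero to $t<0$. By \eqref{K2},
\[
\int_0^T\|\pd_xk_t-\pd_xk_{t-\delta}\|_1\,dt\le C\sqrt\delta+C\int_0^T\min\{t^{-1/2},\delta t^{-3/2}\}\,dt
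\le C\sqrt\delta .
\]
We use this with the norm in $x$ for the first estimate, where the kernel acting on $q$ is
smooth. We use it with the norm in $y$ for the second estimate, together with
$\|P_{t+\delta}m_0-P_tm_0\|_1\le C\min\{1,\delta/t\}$. For (d), insert the definition of $W$ in the left
side and apply Fubini's theorem. The integrals converge absolutely by \eqref{K2} and the
boundedness of $\nabla_ik_t(\cdot,v_{i'})$.
\end{proof}

The last lemma uses Walsh's construction by labelled excursions \cite{wal}. For two edges,
measurable weights were treated by means of the balayage formula in \cite{bo}.

\begin{Lemma}\label{proc}
Let $b$ be bounded and Borel, and let $\beta^i:[0,T]\to K_i$ be Borel. For every initial time and
initial law there is a controlled process with $a_t=b(X_t,t)$ and $\beta^i_t=\beta^i(t)$. Its mean
occupation measure on $\G\times[0,T]$ and the measures $\E\,d\Lambda^i_t$ are absolutely continuous.
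\end{Lemma}

\begin{proof}
Let first $b=0$, and suppose that the process starts from $v_i$ at time $t_0$. Let
$R=\sqrt2\,B+\Lambda$ be a reflected Brownian motion issuing from $0$ at that time, and let $z_t$ be
its last zero before $t$. Given $R$, we label its excursions independently. An excursion which
begins at time $s$ receives the label $j\in Inc_i$ with probability $\beta^i_j(s)$. Put $R^j_t=R_t$ if
the current label is $j$, and $R^j_t=0$ otherwise. We use the filtration generated by $R$ and by
the labels of the excursions already begun. The conditional law of these labels depends only
on the past of $R$, so $B$ is still a Brownian motion.

The process $R^j_t-\beta^i_j(z_t)R_t$ is a martingale. To check this, condition on the past at time
$s<t$. If $R$ vanishes in $[s,t]$, the label at time $t$ is new, and averaging over it gives zero. If
not, the label and $z_t$ are those of time $s$, and $R$ stopped at its next zero is a martingale.

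The balayage formula \cite[Chapter VI, \S4]{ry} states that
$\chi(z_t)R_t=\int_{t_0}^t\chi(z_s)\,dR_s$ for every bounded predictable $\chi$. We take $\chi=\beta^i_j$, and
note that $z_s=s$ for $d\Lambda$-a.e.\ $s$. It follows that $R^j-\int\beta^i_j\,d\Lambda$ is a continuous
martingale. It moves like $\sqrt2B$ when $R^j>0$. By the occupation times formula, its bracket does
not charge $\{R^j=0\}$. Hence
\[
dR^j_t=\sqrt2\,1_{\{R^j_t>0\}}\,dB_t+\beta^i_j(t)\,d\Lambda_t .
\]

Let $X_t$ be the point at distance $R_t$ from $v_i$ on the edge given by the current label, and let
$d\Lambda^i=d\Lambda$, until $X$ reaches another vertex. There we start again with independent
randomness. From a point of $\G^\circ$ we first run $\sqrt2$ times a Brownian motion until it hits a
vertex. Each later stage crosses a whole edge, so finitely many stages occur before $T$.

Let $\phi\in\cT$, and let $\phi_j$ be its restriction to $e_j$ as a function of the distance from $v_i$.
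During a stage,
\[
\phi(X_t,t)=\sum_{j\in Inc_i}\phi_j(R^j_t,t)-(d_i-1)\phi(v_i,t).
\]
By It\^o's formula, the process \eqref{mart} with $a=0$ has differential
$\sqrt2\,\pd\phi(X_t,t)\,d\tilde B_t$. Here $d\tilde B=\pm dB$ according to the orientation of the current
edge, so $\tilde B$ is a Brownian motion. Taking $\phi$ with $\nabla_i\phi=\one$ for all $i$ shows that
$\sum_i\Lambda^i_T$ has moments of all orders.

In each stage, conditionally on its starting time, $R_t$ has a density and $\E\Lambda_t=\E R_t$ is
absolutely continuous in $t$. This proves the absolute continuity when $b=0$. For general $b$, we
apply Girsanov's theorem with the stochastic exponential of $2^{-1/2}\int b(X_t,t)\,d\tilde B_t$. This
adds the drift $b$ and preserves null sets. The local times remain integrable, because the
exponential is square integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adlt1} Y. Achdou, M.-K. Dao, O. Ley and N. Tchou, A class of infinite horizon mean
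field games on networks, Netw. Heterog. Media 14 (2019), 537--566.

\bibitem{adlt2} Y. Achdou, M.-K. Dao, O. Ley and N. Tchou, Finite horizon mean field games on
networks, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 157.

\bibitem{abgr} F. Al Saleh, T. Bakaryan, D. A. Gomes and R. Ribeiro, First-order mean-field
games on networks and Wardrop equilibrium, arXiv:2207.01397.

\bibitem{bmp} F. Bagagiolo, R. Maggistro and R. Pesenti, A mean field approach to model flows
of agents with path preferences over a network, arXiv:1903.00561.

\bibitem{bmw} M. Beckmann, C. B. McGuire and C. B. Winsten, \emph{Studies in the economics of
transportation}, Yale University Press, New Haven, 1956.

\bibitem{bc} J. Berry and F. Camilli, Stationary mean field games on networks with sticky
transition conditions, ESAIM Control Optim. Calc. Var. 31 (2025), Paper No. 18.

\bibitem{bo} S. Bouhadou and Y. Ouknine, On the time inhomogeneous skew Brownian motion,
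Bull. Sci. Math. 137 (2013), 835--850.

\bibitem{ccm} F. Camilli, E. Carlini and C. Marchi, A model problem for Mean Field Games on
networks, Discrete Contin. Dyn. Syst. 35 (2015), 4173--4192.

\bibitem{cm} F. Camilli and C. Marchi, Stationary Mean Field Games systems defined on
networks, SIAM J. Control Optim. 54 (2016), 1085--1103.

\bibitem{fs} M. Freidlin and S.-J. Sheu, Diffusion processes on graphs: stochastic
differential equations, large deviation principle, Probab. Theory Related Fields 116 (2000),
181--220.

\bibitem{fw} M. Freidlin and A. Wentzell, Diffusion processes on graphs and the averaging
principle, Ann. Probab. 21 (1993), 2215--2245.

\bibitem{gl} I. L. Glicksberg, A further generalization of the Kakutani fixed point theorem,
with application to Nash equilibrium points, Proc. Amer. Math. Soc. 3 (1952), 170--174.

\bibitem{gps} D. A. Gomes, E. Pimentel and H. S\'anchez-Morgado, Time-dependent mean-field
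games in the subquadratic case, Comm. Partial Differential Equations 40 (2015), 40--76.

\bibitem{gm} P. J. Graber and A. R. M\'esz\'aros, Sobolev regularity for first order mean field
games, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1557--1576.

\bibitem{hmc} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic
games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle,
Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem{im} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex
Hamilton--Jacobi equations on networks, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 357--448.

\bibitem{il} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order
elliptic partial differential equations, J. Differential Equations 83 (1990), 26--78.

\bibitem{kps} V. Kostrykin, J. Potthoff and R. Schrader, Heat kernels on metric graphs and a
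trace formula, Contemp. Math. 447 (2007), 175--198.

\bibitem{kr} S. N. Kruzhkov, Nonlinear parabolic equations with two independent variables,
Trudy Moskov. Mat. Obshch. 16 (1967), 329--346.

\bibitem{ll} J.-M. Lasry and P.-L. Lions, Mean field games, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{oh1} I. Ohavi, Quasi linear parabolic PDE posed on a network with non linear Neumann
boundary condition at vertices, arXiv:1807.04032.

\bibitem{oh2} I. Ohavi, Stochastic scattering control of Walsh spider diffusions and nonlinear
local time Kirchhoff conditions, arXiv:2501.18057.

\bibitem{ps} A. Prosinski and F. Santambrogio, Global-in-time regularity via duality for
congestion-penalized Mean Field Games, Stochastics 89 (2017), 923--942.

\bibitem{ry} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, third
edition, Springer, Berlin, 1999.

\bibitem{roth} J.-P. Roth, Le spectre du laplacien sur un graphe, in \emph{Th\'eorie du
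potentiel (Orsay, 1983)}, Lecture Notes in Math. 1096, Springer, Berlin, 1984, 521--539.

\bibitem{wal} J. B. Walsh, A diffusion with a discontinuous local time, Ast\'erisque 52--53
(1978), 37--45.

\bibitem{war} J. G. Wardrop, Some theoretical aspects of road traffic research, Proc. Inst.
Civil Engineers, Part II, 1 (1952), 325--362.

\end{thebibliography}
\end{document}
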